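\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\p}{\partial}
\def\<{\langle}
\def\>{\rangle}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\square$\medskip}

\begin{document}

\title{The osculating flag of a parabolic submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A submanifold $f\colon M^n\to\R^N$ has \emph{rank two} when its Gauss map has rank two at every point. If its first normal spaces are planes, it may be elliptic, hyperbolic or parabolic. Dajczer and Florit \cite{DF} described the elliptic submanifolds by means of polar and bipolar surfaces. Dajczer and Morais treated the parabolic ones, first in codimension two \cite{DM1} and then in general \cite{DM2}.

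The classification in \cite{DM2} rests on the theorem that a nonruled parabolic submanifold is \emph{regular}: all its higher normal spaces, except possibly the last, are planes. This is Theorem 16 there, and it leads to the \emph{polar} and \emph{bipolar} parametrizations, Theorems 33 and 38. Its proof, the only one we know of in this generality, reduces the codimension by the fundamental theorem of submanifolds and then runs a descending induction on the Ricci equation.

This note gives short proofs of these three results, which appear below as Theorems \ref{regular}, \ref{polar} and \ref{bipolar}. We refine the osculating spaces to a flag with one-dimensional steps. As for the heat equation, the asymptotic derivative moves one step along the flag and a transversal derivative moves two. Regularity says that the flag cannot pause without ending, and this takes three differentiations. The polar parametrization comes from taking orthogonal complements in the flag, and the bipolar one from dropping its first terms. The structure equations are replaced throughout by the equality of mixed partial derivatives.

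The notions of polar surface and cross section, and the use of two polarities to reach the bipolar parametrization, are taken from \cite{DF} and \cite{DM2}. For surfaces, computing osculating spaces by eliminating derivatives with a second order equation is a classical method of Segre and Bompiani; see \cite{Te}, and \cite{Sh} for the role of the heat equation. That passing to annihilators reverses a sequence of osculating spaces is also known. For complex projective varieties see Ran \cite{Ra}, and see Piontkowski \cite{Pi} for the classification in rank two. No result of these works is used in our proofs.

The word ``local'' in the parametrizations needs one comment. In even codimension, a polar surface is found by solving a differential equation that changes type at the boundary of the nonruled part of $M^n$. We solve it near every point off that closed nowhere dense set, and near every point in the analytic case. For smooth data we make no claim on the boundary itself. The argument in \cite{DM2} likewise assumes that a coefficient of the equation does not vanish. The regularity theorem is not affected by this.

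\section{Parabolic submanifolds}

In this section we fix the terminology and construct the flag.\medskip

Manifolds are connected, maps are smooth, and tangent and normal spaces are viewed as subspaces of $\R^N$. The \emph{osculating space} $O_k$ of an immersion $f\colon M^n\to\R^N$ is spanned by the partial derivatives of $f$ of orders $1,\dots,k+1$. Thus $O_0=TM$. The $k$-th \emph{normal space} is $N_k=O_k\cap O_{k-1}^\perp$. The $N_k$-components of the derivatives of order $k+1$ define a symmetric tensor $\alpha^{k+1}$, and $\alpha=\alpha^2$ is the second fundamental form. Its kernel $\Delta$ is the relative nullity.

\begin{definition}{\em
The submanifold $f\colon M^n\to\R^N$, $n\ge2$, is \emph{parabolic} if $\dim\Delta=n-2$ and $\dim N_1=2$ everywhere, and $\alpha(Z,Z)=0$ for some unit vector field $Z\in\Delta^\perp$.}
\end{definition}

If $X\in\Delta^\perp$ is a unit vector orthogonal to $Z$, then $\alpha(X,X)$ and $\alpha(X,Z)$ form a basis of $N_1$. Hence the \emph{asymptotic} vectors, those with $\alpha(Y,Y)=0$, form the distribution $\mathcal F=\Delta\oplus\spa\{Z\}$. We set
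$$
\xi^k=\alpha^{k+1}(Z,X,\dots,X),
$$
which is denoted by $\xi_2^k$ in \cite{DM2}.

We write $\Q_0=\R^N$ and $\Q_1=\Sf^{N-1}$. A surface $g\colon L^2\to\Q_1$ is parabolic when its cone $tg$, $t>0$, is parabolic, and all notation for $g$ then refers to the cone. So a parabolic surface $g\colon L^2\to\Q_\epsilon$ has $\Delta=\epsilon\,\spa\{g\}$.

Recall that the leaves of $\Delta$ are open subsets of affine subspaces, along which the tangent spaces are constant (see \cite[Chapter 1]{DT}). Let $L^2\subset M^n$ be a small surface transversal to them, $h=f|_L$, and $T_1,\dots,T_{n-2}$ a frame of $\Delta$ along $L^2$. Locally,
\begin{equation}\label{local}
f(y,t)=h(y)+\sum_i t_iT_i(y),\qquad y\in L^2.
\end{equation}
Choose coordinates $(x,z)$ on $L^2$ with $\p_z\in\mathcal F$. Then
\begin{equation}\label{heat}
h_{zz}=ah_x+bh_z+T
\end{equation}
for some functions $a,b$ and some section $T$ of $\Delta$. Define
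$$
w_1=h_z,\quad w_2=h_x,\quad w_{j+2}=\p_xw_j,\qquad
V_j=\Delta+\spa\{w_1,\dots,w_j\},
$$
with $V_0=\Delta$. A \emph{section} of $V_j$ is a combination of these generators with smooth coefficients. This is the usual notion if $V_j$ has constant dimension. An inclusion such as $\p_xV_j\subset V_{j+2}$ refers to sections.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $\p_zV_j\subset V_{j+1}$ and $\p_xV_j\subset V_{j+2}$. Moreover,
\begin{equation}\label{shift}
\p_zw_{2k+1}\equiv a\,w_{2k+2}\pmod{V_{2k+1}},\qquad \p_zw_{2k+2}=w_{2k+3}.
\end{equation}
\item[(ii)] At the point $(y,t)$ we have $O_k=V_{2k+2}(y)$, and $\xi^k=0$ if and only if $w_{2k+1}(y)\in V_{2k}(y)$.
\item[(iii)] The hypersurfaces $x=\mathrm{const}$ are the leaves of $\mathcal F$. Their second fundamental form in $\R^N$ vanishes exactly where $a=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The tangent space at $(y,t)$ is $V_2(y)$. By (\ref{local}), the first derivatives of the $T_i$ lie in $V_2$, and hence $\p_xV_j\subset V_{j+2}$. The first formula in (\ref{shift}) follows by applying $\p_x^k$ to (\ref{heat}), and the second holds by definition. In particular $\p_zV_2\subset V_3$. Since $\dim N_1=2$, the vectors $w_3,w_4$ are independent modulo $V_2$.

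Let $u\colon L^2\to\R^N$ satisfy $u_x,u_z\in V_2$. Then $\p_xu_z=\p_zu_x\in V_3$. But $\p_xV_1\subset V_3$, whereas $\p_xw_2\notin V_3$. Therefore,
\begin{equation}\label{key}
u_x,u_z\in V_2\quad\Longrightarrow\quad u_z\in V_1.
\end{equation}
Taking $u=T_i$ gives $\p_zV_0\subset V_1$, which completes the proof of $(i)$.

The frame $T_i,w_1,w_2$ of $TM$ does not depend on $t$, and its derivatives of order at most $k$ span $O_k$. Thus $O_k=V_{2k+2}$ by $(i)$. Also $f_z\in V_1$, so $f_z\equiv\rho w_1$ modulo $V_0$ with $\rho\ne0$. Then $f_{zt_i}\in V_1$ and $f_{zz}\equiv\rho aw_2$ modulo $V_1$. Hence $\p_z$ is asymptotic for all $t$, so that $\mathcal F=V_1$, and $(iii)$ follows.

Finally, $\alpha^{k+1}$ vanishes if one entry lies in $\Delta$ or two lie in $\mathcal F$. So $\xi^k$ is a nonzero multiple of the $N_k$-component of $\p_x^kf_z$, and $\p_x^kf_z\equiv\rho w_{2k+1}$ modulo $V_{2k}$.
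\end{proof}

Let $M^*$ be the open set where the leaves of $\mathcal F$ have nonzero second fundamental form, that is, where $a\neq0$. For a surface we write $L^*$. Then $f$ is \emph{ruled} if and only if $M^*$ is empty. It is called \emph{nonruled} if no leaf of $\mathcal F$ is totally geodesic. In local statements this is required on every open subset, and then $M^*$ is dense.

\section{Regularity}

In this section we prove the regularity theorem, under a weaker hypothesis than in \cite{DM2}.\medskip

As in that paper, whenever we speak of regularity or of the index $\tau$, it is understood that $f$ is substantial and that each $N_k$ has constant dimension. Then $\tau$ is the last index with $N_\tau\ne0$, and $O_\tau=\R^N$. Lemma \ref{basic} gives $\dim N_k\le2$.

\begin{definition}{\em
A parabolic submanifold is \emph{regular} if $\dim N_k=2$ for $1\le k<\tau$. In that case we set $\tau_*=\tau$ if $N-n$ is even and $\tau_*=\tau-1$ if $N-n$ is odd, so that $N_{\tau_*}$ is the last normal plane.}
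\end{definition}

\begin{theorem}\label{regular}
Nonruled parabolic submanifolds are regular. More generally, a parabolic submanifold is regular if $M^*$ is not empty or if $\xi^\tau$ is not identically zero. Moreover, $\xi^\tau\ne0$ on an open dense subset of $M^*$.
\end{theorem}

\begin{proof}
We work on an open set where $a$ has no zeros or $\xi^\tau$ has no zeros. Suppose that $\dim N_k=1$, that is, $V_{2k}$ has codimension one in $V_{2k+2}$. We must show that $k=\tau$.

We claim that $\xi^k$ does not vanish on any open subset. If it did, $w_{2k+1}$ would be a section of $V_{2k}$ there. Applying $\p_z$ would give
$$
a\,w_{2k+2}\in V_{2k+1}=V_{2k},
$$
and so $a=0$. Applying $\p_x^{\tau-k}$ would give $w_{2\tau+1}\in V_{2\tau}$, and so $\xi^\tau=0$. This contradicts our choice of open set and proves the claim.

Where $\xi^k\ne0$, the field $w_{2k+2}$ is a section of $V_{2k+1}$. Therefore,
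$$
w_{2k+3}=\p_zw_{2k+2}\in V_{2k+2},\qquad
w_{2k+4}=\p_xw_{2k+2}\in V_{2k+3}=V_{2k+2}.
$$
Thus $N_{k+1}=0$, and $k=\tau$.

The last assertion is clear if $\dim N_\tau=2$. Otherwise it is the claim for $k=\tau$.
\end{proof}

\section{Parabolic flags}

In this section we isolate the properties of the spaces $V_j$ that survive passage to orthogonal complements, and we recover submanifolds from them.\medskip

Let $V_0\subset V_1\subset\dots\subset V_{2m}$, $m\ge2$, be subbundles of $L^2\times\R^N$, each of codimension one in the next. Take unit sections $e_j$ of $V_j\cap V_{j-1}^\perp$, and in coordinates $(x,z)$ set
$$
p_j=\<\p_ze_j,e_{j+1}\>,\qquad q_j=\<\p_xe_j,e_{j+2}\>.
$$

\begin{definition}{\em
The $V_j$ form a \emph{parabolic flag} of length $2m$ if, whenever the terms are defined:
\begin{itemize}
\item[(i)] $\p_zV_j\subset V_{j+1}$ and $\p_xV_j\subset V_{j+2}$;
\item[(ii)] the $q_j$, and the $p_j$ with $j$ even, have no zeros;
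\item[(iii)] the $p_j$ with $j$ odd all have the same zeros.
\end{itemize}
We write $L^*$ for the set where $p_1\ne0$.}
\end{definition}

We use three sources of parabolic flags.\medskip

\noindent\emph{Submanifolds.} Let $f$ be parabolic with $\dim N_k=2$ for $1\le k\le m-1$. Then $w_j\equiv c_je_j$ modulo $V_{j-1}$ with $c_j\ne0$, for $j\le2m$. By Lemma \ref{basic} we have $c_jq_j=c_{j+2}$, while $c_jp_j$ equals $c_{j+1}$ for even $j$ and $ac_{j+1}$ for odd $j$. So the $V_j$ form a parabolic flag with $L^*=\{a\ne0\}$. We call it the \emph{flag of $f$} of length $2m$.\medskip

\noindent\emph{Truncation.} If $0\le s\le m-2$, then $V_{2s}\subset\dots\subset V_{2m}$ is a parabolic flag with the same $L^*$.\medskip

\noindent\emph{Duality.} The bundles $V_j'=V_{2m-j}^\perp$ form a parabolic flag with the same $L^*$, called the \emph{dual} flag. Indeed, differentiating $\<V_i,V_j^\perp\>=0$ for $i\le j$ shows that $\p V_i\subset V_j$ is equivalent to $\p V_j^\perp\subset V_i^\perp$, where $\p$ is $\p_x$ or $\p_z$. With $e'_j=e_{2m+1-j}$ we also have $p_j'=-p_{2m-j}$ and $q_j'=-q_{2m-1-j}$.

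\begin{lemma}\label{build}
Given a parabolic flag and a map $h\colon L^2\to\R^N$ with $h_*TL\subset V_2$, define $\Psi\colon V_0\to\R^N$ by
$$
\Psi(y,\delta)=h(y)+\delta.
$$
At its regular points, $\Psi$ is a parabolic submanifold whose flag is the given one, and $M^*$ is the part that lies over $L^*$.
\end{lemma}

\begin{proof}
Write $\Psi$ as in (\ref{local}), with $T_i$ a frame of $V_0$. For fixed $t$, the map $u=\Psi(\cdot,t)$ has $u_x,u_z\in V_2$. Since $q_2\ne0$, the argument for (\ref{key}) gives $u_z\in V_1$. Hence, at a regular point the tangent space is $V_2$, and
$$
u_z\equiv\rho e_1\pmod{V_0},\qquad u_x\equiv\mu e_2\pmod{V_1},\qquad \rho\mu\ne0.
$$
Since the $q_j$ have no zeros, the fields $w_j$ formed from $u$ satisfy $V_j=V_{j-1}\oplus\spa\{w_j\}$ for $j\le2m$. All second derivatives of $\Psi$ lie in $V_2$, except for $u_{xz}=w_3$ and $u_{xx}=w_4$, which are independent modulo $V_2$. So $\Psi$ is parabolic with $\Delta=V_0$ and $\p_z$ asymptotic, and it has the given flag. Finally, $u_{zz}\equiv\rho p_1e_2$ modulo $V_1$, and thus $a=\rho p_1/\mu$.
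\end{proof}

\section{The parametrizations}

In this section we show that polarity is duality of flags. Both parametrizations then follow from Lemma \ref{build}.

\begin{definition}{\em
Let $f$ be a regular parabolic submanifold written as in (\ref{local}). A \emph{polar surface} to $f$ is an immersion $g\colon L^2\to\R^N$ with $g_*TL=N_\tau$ if $N-n$ is even, or an immersion $g\colon L^2\to\Sf^{N-1}$ with $\spa\{g\}=N_\tau$ if $N-n$ is odd. A surface that is polar to a polar surface to $f$ is called \emph{bipolar} to $f$.}
\end{definition}

\begin{proposition}\label{duality}
Let $f$ be a parabolic submanifold.
\begin{itemize}
\item[(i)] Suppose that $f$ and a parabolic surface $g\colon L^2\to\Q_\epsilon$ have dual flags of length $2m$. Then $f$ is regular with $\tau_*=m-1$, its field $\xi^\tau$ has no zeros, and $g$ is polar to $f$.
\item[(ii)] Suppose that $\xi^\tau$ has no zeros. Then any polar surface $g$ is parabolic, and $f$ and $g$ have dual flags of length $2\tau_*+2$. If $f$ has no local Euclidean factor, then $g$ is substantial on every open set.
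\item[(iii)] Suppose that $\xi^\tau$ has no zeros. Then a polar surface exists near every point if $N-n$ is odd, and near every point off the boundary of $M^*$ if $N-n$ is even.
\end{itemize}
\end{proposition}

\begin{proof}
In $(i)$, duality gives $V_{2m}=(\epsilon\,\spa\{g\})^\perp$ and $N_{m-1}=g_*TL$. If $\epsilon=0$, there is nothing more to prove. If $\epsilon=1$, then $g_z$ is a section of $V_{2m}$ and $\<g_{zz},g\>=-\|g_z\|^2\ne0$. Hence $V_{2m+1}=\R^N$, that is, $\xi^m\ne0$ and $N_m=\spa\{g\}$.

In $(ii)$ and $(iii)$, $f$ is regular by Theorem \ref{regular}. Let $m=\tau_*+1$, and let $V'_j$ be the dual of its flag of length $2m$.

Assume that $N-n$ is odd, and let $g$ be a unit section of $V_0'=N_\tau$. Then $g_z\in V_1'$ and $g_x\in V_2'$. Since $g$ is orthogonal to $w_{2m}$ and $w_{2m-1}$, and $\xi^m\neq0$, we have
$$
\<g_z,w_{2m}\>=\<g_x,w_{2m-1}\>=-\<g,w_{2m+1}\>\ne0.
$$
Thus $g_z\notin V_0'$ and $g_x\notin V_1'$. So $g$ is an immersion, hence a polar surface. Lemma \ref{build} with $h=0$ shows that its cone is parabolic with flag $V'_j$.

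If $N-n$ is even, then $V'_0=0$ and $V'_2=N_\tau$. Lemma \ref{build} with $h=g$ shows that any polar surface $g$ is parabolic with flag $V'_j$. For either parity, if $g$ is not substantial on an open set, some constant vector $v\neq0$ is orthogonal to $V'_{2m}$ there. Then $v\in V_0=\Delta$, and $f$ locally splits off the line $\R v$.

It remains to prove existence in even codimension. Let $e_j,p_j,q_j$ now refer to the dual flag, and set $\kappa=q_1/p_2$ and $\omega=\<\p_xe_1,e_2\>$. It suffices to find functions $\rho\ne0$ and $\sigma$ for which the one-form
$$
\rho e_1\,dz+(\sigma e_1+\kappa\rho e_2)\,dx
$$
is closed, since a primitive is then a polar surface. Both sides of the equation $\p_x(\rho e_1)=\p_z(\sigma e_1+\kappa\rho e_2)$ lie in $V'_3$, and their $e_3$-components agree by the choice of $\kappa$. The other two components give
\begin{equation}\label{system}
(\kappa\rho)_z=\omega\rho-p_1\sigma,\qquad \sigma_z=\rho_x+p_1\kappa\rho.
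\end{equation}
If $p_1$ vanishes near the given point, these are linear ordinary differential equations in $z$. We solve first for $\rho$, with initial value $1$, and then for $\sigma$. If $p_1\ne0$ at the point, the first equation defines $\sigma$, and the second becomes
$$
\rho_x=A\rho_{zz}+B\rho_z+C\rho,\qquad A=-\kappa/p_1.
$$
Reversing $x$ if necessary, we may assume that $A>0$. On a small rectangle, such an equation with smooth coefficients has a solution with initial and lateral values $1$, which is smooth in the interior and positive by the maximum principle \cite[Chapters 2 and 3]{Fr}.
\end{proof}

\begin{remark}{\em
If $f$ is real analytic, the Cauchy--Kovalevskaya theorem solves (\ref{system}) near every point, so there are no exceptional points in $(iii)$.}
\end{remark}

For a parabolic surface $g\colon L^2\to\Q_\epsilon$ we write
$$
\Lambda_s=(O_s^g)^\perp,\qquad \tilde\Lambda_s=O_{s-1}^g,\qquad\mbox{where}\quad O_{-1}^g=\epsilon\,\spa\{g\}.
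$$
If $g$ is substantial with normal spaces of constant dimension, then $\Lambda_s=N_{s+1}^g\oplus\dots\oplus N_\tau^g$, as in \cite{DM2}.

\begin{definition}{\em
A map $h\colon L^2\to\R^N$ is an \emph{$s$-cross section} to $g$ if $h_*TL\subset\Lambda_{s-1}$. It is a \emph{dual $s$-cross section} if $h_*TL\subset O_s^g$.}
\end{definition}

We can now prove the \emph{polar parametrization}. By Theorem \ref{regular}, its hypothesis on $g$ holds whenever $\xi^\tau$ has no zeros and $1\le s\le\tau_*^g$.

\begin{theorem}\label{polar}
Let $g\colon L^2\to\Q_\epsilon$ be a parabolic surface with $\dim N^g_k=2$ for $1\le k\le s$, where $s\ge1$, and let $h$ be an $s$-cross section to $g$. At its regular points, the map
\begin{equation}\label{polarmap}
\Psi(y,\delta)=h(y)+\delta,\qquad\delta\in\Lambda_s(y),
\end{equation}
is a regular parabolic submanifold with polar surface $g$, and $M^*$ is the part over $L^*$. In particular, $\Psi$ is nonruled if $g$ is.

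Conversely, let $f$ be a parabolic submanifold whose field $\xi^\tau$ has no zeros. Near every point, off the boundary of $M^*$ if $N-n$ is even, $f$ has the form (\ref{polarmap}) with $g$ a polar surface to $f$ and $s=\tau_*^f$. If $f$ has no local Euclidean factor, then $g$ is substantial.
\end{theorem}

\begin{proof}
The dual of the flag of $g$ of length $2s+2$ has $V_0'=\Lambda_s$ and $V_2'=\Lambda_{s-1}$. The direct statement thus follows from Lemma \ref{build} and Proposition \ref{duality}$(i)$.

For the converse, parts $(iii)$ and $(ii)$ of that proposition give a polar surface $g$ whose flag of length $2s+2$ is dual to that of $f$. Hence $\Delta=\Lambda_s$ and $TM=\Lambda_{s-1}$. So $h=f|_L$ is an $s$-cross section, and (\ref{local}) is (\ref{polarmap}).
\end{proof}

Next comes the \emph{bipolar parametrization}.

\begin{theorem}\label{bipolar}
Let $g\colon L^2\to\Q_\epsilon$ be a parabolic surface whose field $\xi^\tau$ has no zeros, let $0\le s\le\tau_*^g-1$, and let $h$ be a dual $s$-cross section to $g$. At its regular points, the map
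\begin{equation}\label{bipolarmap}
\tilde\Psi(y,\delta)=h(y)+\delta,\qquad\delta\in\tilde\Lambda_s(y),
\end{equation}
is a regular parabolic submanifold, and $M^*$ is the part over $L^*$. In particular, $\tilde\Psi$ is nonruled if $g$ is. Wherever $g$ has a polar surface, for instance near each point of $L^*$, the surface $g$ is bipolar to $\tilde\Psi$.

Conversely, let $f$ be a nonruled parabolic submanifold without local Euclidean factor. Near every point of an open dense subset, $f$ has the form (\ref{bipolarmap}) with $g$ a bipolar surface to $f$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{build} to the flag of $g$ of length $2\tau_*^g+2$, truncated at $V_{2s}=\tilde\Lambda_s$. We obtain that $\tilde\Psi$ is parabolic, with $M^*$ as stated and with tangent spaces $O_s^g$. Its osculating spaces are therefore the $O_{s+k}^g$. So $\tilde\Psi$ is regular and has the same last normal space as $g$. Any polar surface $\hat g$ to $g$ is thus polar to $\tilde\Psi$. The flags of $g$ and $\hat g$ are dual by Proposition \ref{duality}$(ii)$, and then $g$ is polar to $\hat g$ by part $(i)$.

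For the converse, Theorem \ref{regular} allows us to assume that $a$ and $\xi^\tau$ have no zeros. Proposition \ref{duality} gives a polar surface $\hat g$ that is substantial on every open set and has $L^*=L^2$. On an open dense subset, the normal spaces of $\hat g$ have locally constant dimension and, by Theorem \ref{regular} again, its field $\xi^\tau$ has no zeros. There $\hat g$ locally has a polar surface $g$.

Set $m=\tau_*^f+1$ and $m'=\tau_*^{\hat g}+1\ge m$. The two dualities give
$$
V_j^f=(V^{\hat g}_{2m-j})^\perp=V^g_{2s+j},\qquad s=m'-m.
$$
Hence $\Delta=\tilde\Lambda_s$ and $TM=O^g_s$, so (\ref{local}) is (\ref{bipolarmap}). By Proposition \ref{duality}$(i)$, the field $\xi^\tau$ of $g$ has no zeros and $\tau_*^g=m'-1\ge s+1$, as required.
\end{proof}

To finish, we describe the cross sections by means of one function. For a parabolic surface $g\colon L^2\to\Q_\epsilon$, equation (\ref{heat}) says that the coordinates of $g$ solve
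\begin{equation}\label{pde}
\varphi_{zz}=a\varphi_x+b\varphi_z+\epsilon c\,\varphi
\end{equation}
for some function $c$. The following linear system replaces the recursive construction in \cite{DM2}.

\begin{proposition}
Let $g$ and $s$ be as in Theorem \ref{polar}. Locally, $h$ is an $s$-cross section if and only if there is a solution $\varphi$ of (\ref{pde}) such that
\begin{equation}\label{cross}
\<h,\p^Ig\>=\p^I\varphi\qquad\mbox{for all multi-indices with }\ 1-\epsilon\le|I|\le s+1.
\end{equation}
Every solution $\varphi$ determines such an $h$, uniquely up to a section of $\Lambda_s$.
\end{proposition}

\begin{proof}
If (\ref{cross}) holds, differentiating the equations with $|I|\le s$ gives $h_*TL\perp O^g_{s-1}$. Conversely, if $h_*TL\perp O^g_{s-1}$, the form $\<h,dg\>$ is closed. Let $\varphi$ be a primitive, taking $\varphi=\<h,g\>$ if $\epsilon=1$. Repeated differentiation gives (\ref{cross}), and then $\varphi$ solves (\ref{pde}) because $g$ does.

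Now let $\varphi$ be any solution of (\ref{pde}). That equation expresses each $\p^Ig$ in (\ref{cross}) through those that involve at most one $z$-derivative, and it expresses $\p^I\varphi$ with the same coefficients. The remaining derivatives of $g$ form a frame of $O_s^g$. Hence (\ref{cross}) has exactly one solution $h$ in $O_s^g$.
\end{proof}

\end{document}
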